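\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ldb}{\{\!\!\{}
\newcommand{\rdb}{\}\!\!\}}

\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

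\begin{document}
\title[Noncommutative Poisson and pre-Calabi-Yau structures]
{Derived noncommutative Poisson structures are pre-Calabi-Yau structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification (2020): Primary 17B63, 16E45, 16R30, 14A22}

\begin{abstract}
In characteristic zero, we prove that three notions of Poisson structure
on an associative algebra agree up to homotopy: pre-Calabi-Yau structures,
Crawley-Boevey's noncommutative Poisson structures on a free resolution,
and brackets on cyclic words which induce Poisson structures on all the
derived moduli spaces of semisimple modules. This is a converse to the
Kontsevich-Rosenberg principle. Every noncommutative Poisson structure on
a free algebra of finite rank at least two is the Hamiltonian reduction of
an essentially unique formal double Poisson bracket.
\end{abstract}
\maketitle

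According to the Kontsevich-Rosenberg principle \cite{KR}, a geometric
structure on an associative algebra $A$ should induce its classical
counterpart on the spaces of representations of $A$. In Poisson geometry
several definitions pass this test. Van den Bergh's double Poisson
brackets \cite{V} give Poisson brackets on the representation schemes.
Crawley-Boevey \cite{CB} looked for as little structure as would suffice
to give Poisson brackets on the rings $\T(A,n)$ of trace functions, and
arrived at a Lie bracket on $A/[A,A]$ whose adjoint operators come from
derivations of $A$. He called this a noncommutative Poisson structure.
Berest, Chen, Eshmatov and Ramadoss \cite{BCER} obtained a derived version
by imposing it, strictly or up to homotopy, on a free resolution of $A$.
Finally there are the pre-Calabi-Yau structures of Kontsevich, Takeda and
Vlassopoulos \cite{KTV}, which by a theorem of Yeung \cite{Y} give shifted
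Poisson structures on the derived moduli stacks of representations; see
also \cite{Pr}.

Double Poisson and quasi-Poisson brackets are known to give pre-Calabi-Yau
structures \cite{IKV,FH}. They also give noncommutative Poisson
structures, as do the modified double Poisson brackets of
Arthamonov~\cite{A} and the gauged ones of \cite{AKKN,FV}. However, a
bracket on $A/[A,A]$ appears to hold far less information than any of
these, and we know of no general result which recovers one of the richer
structures from it. Nor is it proved in \cite{CB} that no weaker notion
would do, although a homotopical interpretation of this assertion is
offered in \cite[Remark~3.3]{BCER}.

In this paper we show that in the derived setting the weakest and the
richest notions are the same. Let $R$ be a semi-free resolution of any
algebra or dg algebra over a field of characteristic zero, enlarged if
necessary by two contractible pairs of generators. We prove that the dg
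Lie algebras governing the following structures are quasi-isomorphic, so
that the structures correspond bijectively up to gauge equivalence
(Theorems~\ref{t:main} and~\ref{t:mc}):
\begin{itemize}
\item[(1)] pre-Calabi-Yau structures on $R$;
\item[(2)] homotopy noncommutative Poisson structures on $R$;
\item[(3)] homotopy Lie brackets on $R/[R,R]$ which induce homotopy
Poisson brackets on $\T(R,n)$ for all $n$.
\end{itemize}
There are no smoothness or finiteness assumptions, and the brackets may
have any degree. For an ordinary free algebra we obtain a converse to Van
den Bergh's construction of noncommutative Poisson structures by
Hamiltonian reduction (Theorem~\ref{t:free}). The comparison also makes
derived Poisson structures computable. In degree zero, wild preprojective
algebras and the group algebras of closed orientable hyperbolic surfaces
have just one up to scaling, and a finitely presented one-ended group has
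only the trivial one unless it is virtually a surface group.

The closest earlier result is due to Iyudu and Kontsevich \cite{IK}, who
used Gr\"obner bases to show that, for an ordinary free algebra, the
complex governing (1) has pure homology and is formal. The main new point
here is that this homology consists of \emph{all} operations on cyclic
words which respect the trace identities of matrices. To prove it we lift
polyvector fields from a quotient variety by a depth argument, a method
which goes back to Schwarz \cite{S} (see also \cite{HS}), and then let the
size of the matrices grow, as in \cite{EG,BR}. A combinatorial argument
shows that the resulting series of cyclic words terminate.

\section{Definitions and Examples}
Let $K$ be a field of characteristic zero, and fix an integer $m$, which
will be the degree of our brackets. Gradings are by $\Z$, differentials
have degree $-1$, and commutators, derivations and symmetric powers obey
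the Koszul sign rule. Products, inverse limits and spaces of linear maps
are formed degreewise.

Let $R=K\langle x_i : i\in I\rangle$ be a semi-free dg algebra with
differential $\partial$. The set $I$ may be infinite. We put
$R_\natural=R/[R,R]$, and use a bar for the image of an element in
$R_\natural$ and for the map induced by a derivation. The image of a word
is a \emph{necklace}. It can be zero only if the word has a rotational
symmetry, and the nonzero necklaces, taken up to sign, are a basis of
$R_\natural$.

Let $\cO(R,n)$ be the free graded commutative algebra on the entries of
generic $n\times n$ matrices, also denoted $x_i$, and let $\T(R,n)$ be the
subalgebra generated by the traces $\tr a$ with $a\in R_\natural$. If $R$
is a resolution of $A$, these are the coordinate rings of the derived
representation scheme of $A$ and of its quotient by $\GL_n$. We need the
fundamental theorems of Procesi and Razmyslov \cite{P,Ra}, in the
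following form.
\begin{itemize}
\item[(F)] The trace maps the symmetric algebra on the span of the
nonempty necklaces onto $\cO(R,n)^{\GL_n}$. It is injective on the span of
the products which involve at most $n$ letters in total.
\end{itemize}
The graded case has the same proof as the ungraded one: by polarization,
both reduce to the fact that $KS_N\to\End_{\GL_n}((K^n)^{\otimes N})$ is
onto, and is injective for $N\le n$. In particular, an element of
$R_\natural$ is zero if its trace vanishes for all large $n$.

Let $L$ be $R_\natural$ with its degrees raised by $m+1$, and let
$\cW^k=\Hom(S^kL,L)$. The Nijenhuis-Richardson bracket
$\cW^k\times\cW^l\to\cW^{k+l-1}$ is determined by the Jacobi identity and
the rule $[\lambda,a]=\lambda(a,-,\dots,-)$ for $a\in L=\cW^0$. With the
differential $[\overline\partial,-]$, it makes $\bigoplus_k\cW^k$ a dg Lie
algebra. We call $k$ the \emph{weight}. Given a homomorphism $C\to C'$ of
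graded commutative algebras, we write $\Der^k(C,C')$ for the space of
multilinear maps $C^k\to C'$ which are symmetric after the same shift of
degrees, and are derivations in the last argument.

\begin{dfn}
For $k\ge1$, let $\cH^k$ consist of those $\lambda\in\cW^k$ for which each
map $\lambda(a_1,\dots,a_{k-1},-)$ is induced by a derivation of $R$. Let
$\cT^k$ consist of those $\lambda\in\cW^k$ such that for every $n$ there
is $\lambda_n\in\Der^k(\T(R,n),\T(R,n))$, necessarily unique, with
\begin{equation}\label{e:trace}
\lambda_n(\tr a_1,\dots,\tr a_k)=\tr\lambda(a_1,\dots,a_k).
\end{equation}
\end{dfn}

The next lemma is essentially the main theorem of \cite{CB}, as extended
in \cite{BCER}.

\begin{lem}\label{l:HT}
We have $\cH^k\subseteq\cT^k$, and both $\bigoplus_{k\ge1}\cH^k$ and
$\bigoplus_{k\ge1}\cT^k$ are dg Lie subalgebras.
\end{lem}

\begin{proof}
Extend $\lambda\in\cH^k$ to a multiderivation $\tilde\lambda$ of the
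symmetric algebra $S(R_\natural)$, and let $\mathfrak a$ be the kernel of
$S(R_\natural)\to\T(R,n)$. A derivation $D$ of $R$ gives a derivation of
$\cO(R,n)$ sending $\tr a$ to $\tr Da$. Thus
$\tilde\lambda(a_1,\dots,a_{k-1},-)$ preserves $\mathfrak a$ when the
$a_i$ are in $R_\natural$, and hence, by the Leibniz rule, when they are
in $S(R_\natural)$. By symmetry $\tilde\lambda$ descends to $\T(R,n)$.

If all arguments of $[\lambda,\mu]$ but the last are fixed, one obtains a
linear combination of operators $\lambda(\dots,-)$, operators
$\mu(\dots,-)$, and commutators of these. This shows that the $\cH^k$ are
closed under the bracket. It also shows that the multiderivations of
$\T(R,n)$ are, and hence so are the $\cT^k$. Finally,
$\overline\partial\in\cH^1$.
\end{proof}

Now adjoin letters $\theta_i$ of degree $-|x_i|-m-1$ and a letter $t$ of
degree $-m$. The \emph{necklace bracket} $\{f,g\}$ of two necklaces in
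these letters is the sum over all ways of deleting some $\theta_i$ from
one of them, deleting $x_i$ from the other, and joining what remains. The
signs are fixed by requiring that $\tr\{f,g\}=\{\tr f,\tr g\}$. Here the
Poisson bracket on matrix entries has degree $m+1$, with
$\{(\theta_i)_{ab},(x_i)_{ba}\}=1$, and all other pairs of entries
commute.

\begin{dfn}\label{d:N}
For $0\le p\le k$, let $\cN^k_p$ consist of the formal linear combinations
of necklaces with $p$ letters $t$ and $k-p$ letters $\theta_i$, such that,
for each finite $J\subseteq I$, only finitely many terms have the indices
of all their $\theta_i$ in $J$. Let $\cN^k=\bigoplus_p\cN^k_p$.
\end{dfn}

The necklace bracket extends termwise to these sums. We have
$\cN^0=R_\natural$, and $\cN^1_0$ is the Lie algebra of derivations of
$R$, with $D$ corresponding to $\sum_i\overline{D(x_i)\theta_i}$. Let $Q$
correspond to $\partial$, and let $\delta:\cN^k_p\to\cN^k_{p-1}$ be
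induced by the derivation which kills the $x_i$ and $\theta_i$ and sends
$t$ to the gauge element
\[
E=\sum_{i\in I}[x_i,\theta_i].
\]
With its degrees raised by $m+1$ and the differential $d=\delta+\{Q,-\}$,
the space $\bigoplus_k\cN^k$ is the extended necklace dg Lie algebra of
\cite{Y}, written in coordinates. Namely, the cone $\cS$ of
$\Omega^1R\to R\otimes R$ is a semi-free bimodule resolution of $R$, the
letters $\theta_i$ and $t$ are dual to its generators, and
\begin{equation}\label{e:hoch}
\cN^k\cong\Hom_{(R^{\otimes k})^e}\bigl(\cS[m]^{\otimes k},R^{(k)}\bigr)^{C_k}.
\end{equation}
Here $C_k$ is the cyclic group, and $R^{(k)}$ is $R^{\otimes k}$ with the
$i$th copy of $R$ acting on the left of the $i$th factor and on the right
of the cyclically preceding one.

\begin{dfn}
A Maurer-Cartan element of one of the complete dg Lie algebras
\[
\prod_{k\ge2}\cN^k,\qquad \prod_{k\ge2}\cH^k,\qquad \prod_{k\ge2}\cT^k
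\]
is called respectively a \emph{pre-Calabi-Yau structure} of dimension
$2-m$ on $R$, a \emph{noncommutative $P_\infty$-structure} of degree $m$
on $R$, and a \emph{$P_\infty$-structure on traces} of degree $m$.
\end{dfn}

The first definition is as in \cite{Y}, and the second follows
\cite[\S4]{BCER}. The third is the bare requirement of the
Kontsevich-Rosenberg principle. It asks for a shifted $L_\infty$-structure
on the complex $R_\natural$ which, through \eqref{e:trace}, makes every
$\T(R,n)$ a homotopy Poisson algebra.

\begin{exa}
A noncommutative $P_\infty$-structure concentrated in weight two is a
noncommutative Poisson structure on the dg algebra $R$, in the sense of
\cite{BCER}. If $m=0$ and $R$ is concentrated in degree zero, no other
weights can occur, and we have the definition of \cite{CB}.
\end{exa}

\begin{exa}
The elements of $\cN^2_0$ are the double brackets on $R$. A
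pre-Calabi-Yau structure lying in $\cN^2_0$ is a double Poisson bracket
compatible with $\partial$.
\end{exa}

Define $\Phi:\cN^k\to\cW^k$ to be zero on $\cN^k_p$ for $p>0$, and by
\[
\Phi(f)(a_1,\dots,a_k)=\{\dots\{\{f,a_1\},a_2\},\dots,a_k\}
\]
for $f\in\cN^k_0$. The terms involving $t$ form an ideal, so the Jacobi
identity and induction on the weights show that $\Phi$ preserves brackets.
For $k\ge1$ it takes values in $\cH^k$, since $k-1$ brackets lead to an
element of $\cN^1_0$. Clearly $\Phi(Q)=\overline\partial$. We shall see in
Lemma~\ref{l:homog} that $\Phi\delta=0$ in weights at least two, so that
$\Phi$ gives a homomorphism of dg Lie algebras
$\prod_{k\ge2}\cN^k\to\prod_{k\ge2}\cH^k$.

\section{Representation Schemes}
The differential $\partial$ plays no part in this section or the next. We
assume that $R$ has two generators $x_1,x_2$ of even degree, and fix a
finite subset $J\subseteq I$ containing $1$ and $2$. Let $R_J$ be the
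subalgebra generated by the $x_j$ with $j\in J$.

Let $\cN^k_p(J)$ be the quotient of $\cN^k_p$ obtained by setting
$\theta_i=0$ for $i\notin J$. Its elements are finite sums, which may
still involve any of the $x_i$, and now
$\delta t=\sum_{j\in J}[x_j,\theta_j]$. Let $\cT^k(J)$ be the space of
multilinear maps $\lambda:(R_J)_\natural^k\to R_\natural$, symmetric as
before, such that for every $n$ there is
$\lambda_n\in\Der^k(\T(R_J,n),\T(R,n))$ satisfying \eqref{e:trace}. Then
$\Phi$ induces a map $\cN^k_0(J)\to\cT^k(J)$, and
\begin{equation}\label{e:lim}
\cN^k_p=\varprojlim_J\cN^k_p(J),\qquad \cT^k=\varprojlim_J\cT^k(J).
\end{equation}

We define a \emph{multidegree} in $\bigoplus_{i\in I}\Z\epsilon_i$ by
giving $x_i$, $\theta_i$ and $t$ the multidegrees $\epsilon_i$,
$-\epsilon_i$ and $0$. It is preserved by $\delta$ and $\Phi$. We write
$|\nu|=\sum_i\nu_i$. The space $\cN^k_p(J)_\nu$ is finite dimensional, and
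if it is nonzero then
\begin{equation}\label{e:bound}
\nu_j\ge-k\quad(j\in J),\qquad \nu_i\ge0\quad(i\notin J).
\end{equation}
Any $\lambda\in\cT^k(J)$ has components $\lambda_\nu$ which raise
multidegree by $\nu$. They lie in $\cT^k(J)$ because the trace rings are
multigraded. The sum $\lambda=\sum_\nu\lambda_\nu$ is finite on any given
arguments, but it may have infinitely many nonzero terms.

For a given $n$ we write $\cO=\cO(R,n)$, $\cO_J=\cO(R_J,n)$ and
$T_J=\T(R_J,n)$. Let $G=\PGL_n$, with Lie algebra $\fg$, and let $Y$ be
the affine space of pairs of matrices $(x_1,x_2)$, so that $\cO$ is a free
$K[Y]$-module. By a \emph{discriminant} we mean an element
\[
h=\det\bigl(\tr(w_aw_b)\bigr)\in K[Y]^G,
\]
where $w_1,\dots,w_{n^2}$ are words in $x_1$ and $x_2$. The open set $Y_h$
on which $h\neq0$ is the set on which these words form a basis of the
matrix algebra.

\begin{lem}\label{l:det}
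Suppose that $\lambda\in\cT^k(J)$ vanishes whenever each argument is a
necklace of length at least two with at most one letter different from
$x_1$ and $x_2$. Then $\lambda=0$.
\end{lem}

\begin{proof}
We show that each $\lambda_n$ is zero. Treating the arguments one at a
time, it suffices to show that a derivation $D:T_J\to\cO$ is zero if it
kills the traces of these necklaces. Since $M_n(K)$ is generated by two
invertible matrices, there is a nonzero discriminant $h$ formed from words
$w_a$ of length at least two. After inverting $h$, the matrix
$g=(\tr(w_aw_b))$ is invertible, and
\[
x_j=\sum_{a,b}\tr(x_jw_a)\,(g^{-1})_{ab}\,w_b\qquad(j\in J).
\]
Hence the trace of any nonempty word in $R_J$ is a polynomial in $h^{-1}$,
the elements $\tr(x_jw_a)$, and the traces of products of the $w_a$. These
are all killed by $D$. Since $h$ is not a zero divisor in $\cO$, it
follows that $D=0$.
\end{proof}

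Let $B$ be obtained from $\cO$ by freely adjoining the entries of matrices
$\theta_j$ ($j\in J$) and $t$, and factoring out $\tr t$. Since the trace
of a commutator is zero, $\delta$ acts on $B$. We decompose $B$ into
pieces $B^k_p$ as in Definition~\ref{d:N}. The formula
\[
\Psi(F)(c_1,\dots,c_k)=\{\dots\{F,c_1\},\dots,c_k\}
\]
defines an $\cO$-linear map $\Psi:B^k_0\to\Der^k(T_J,\cO)$, and
$\Psi(\tr f)=\Phi(f)_n$.

\begin{lem}\label{l:koszul}
If $k\ge1$ and $n\ge k+3$, there is an exact sequence
\[
0\to(B^k_k)^G\xrightarrow{\delta}\dots\xrightarrow{\delta}(B^k_0)^G
\xrightarrow{\Psi}\Der^k(T_J,\T(R,n))\to0.
\]
\end{lem}

\begin{proof}
Let $U\subseteq Y$ be the open set of absolutely simple representations.
By Burnside's theorem it is covered by the sets $Y_h$. The pairs having an
invariant subspace of dimension $s$ form a set of codimension at least
$s(n-s)$, so $Y\setminus U$ has codimension at least $n-1$. Since $Y$ is
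smooth, the vanishing of local cohomology below the codimension gives
\begin{equation}\label{e:depth}
H^0(U,\widetilde M)=M,\qquad H^i(U,\widetilde M)=0\quad(1\le i\le n-3)
\end{equation}
for any free $K[Y]$-module $M$.

Let $h$ be a nonzero product of discriminants and let $C=K[Y_h]^G$. The
group $G$ acts freely on $Y_h$, so $Y_h\to\Spec C$ is a principal
$G$-bundle over a smooth variety \cite{L}. Write $\cO_J=K[Y]\otimes S(V)$,
where $V$ is the graded $G$-module spanned by the entries of the remaining
$x_j$. By descent, $V'=(K[Y_h]\otimes V)^G$ is a finitely generated
projective $C$-module, and $K[Y_h]\otimes_CV'=K[Y_h]\otimes V$. Using (F),
it follows that
\[
(T_J)_h=S_C(V'),\qquad (\cO_J)_h=K[Y_h]\otimes_C(T_J)_h .
\]
Thus $(T_J)_h$ has a finitely generated projective module of
differentials, and $(\cO_J)_h$ is smooth over it, with relative tangent
module $(\cO_J)_h\otimes\fg$. We therefore have an exact sequence of
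finitely generated projective $\cO_h$-modules
\begin{equation}\label{e:atiyah}
0\to\cO_h\otimes\fg\to\Der(\cO_J,\cO_h)\to\Der(T_J,\cO_h)\to0 .
\end{equation}

Up to a shift of degrees, the first map in \eqref{e:atiyah} is the
localization of $\delta:B^1_1\to B^1_0$. Indeed, the class in $\fg$ of a
matrix $\xi$ corresponds to $\tr(\xi t)$, and
\[
\delta\tr(\xi t)=\sum_{j\in J}\tr([\xi,x_j]\theta_j)
\]
is the vector field of conjugation by $\xi$. Now the complex $B^k_\bullet$
is the $k$th symmetric power of the complex $B^1_\bullet$ over $\cO$.
Since \eqref{e:atiyah} splits, $(B^k_\bullet)_h$ is a resolution of the
$k$th symmetric power of the shifted module $\Der(T_J,\cO_h)$. By
projectivity, $\Psi$ identifies this symmetric power with
$\Der^k(T_J,\cO_h)$.

Hence there is an exact sequence of quasi-coherent sheaves on $U$,
\[
0\to\widetilde{B^k_k}\to\dots\to\widetilde{B^k_0}\to\mathcal M\to0,
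\]
with $\mathcal M(Y_h)=\Der^k(T_J,\cO_h)$. A global section of $\mathcal M$
is a compatible family of such multiderivations, that is, a
multiderivation with values in $H^0(U,\widetilde{\cO})=\cO$. The $B^k_p$
are free $K[Y]$-modules and $k\le n-3$, so \eqref{e:depth} and dimension
shifting show that
\[
0\to B^k_k\to\dots\to B^k_0\to\Der^k(T_J,\cO)\to0
\]
is exact. Now take invariants under the linearly reductive group $G$.
\end{proof}

For an ordinary free algebra, the exactness of the next sequence at the
terms with $p>0$ corresponds to the purity theorem of \cite{IK}.

\begin{lem}\label{l:homog}
For $k\ge2$ and any multidegree $\nu$, there is an exact sequence
\[
0\to\cN^k_k(J)_\nu\xrightarrow{\delta}\dots\xrightarrow{\delta}
\cN^k_0(J)_\nu\xrightarrow{\Phi}\cT^k(J)_\nu\to0.
\]
\end{lem}

\begin{proof}
A monomial of weight $k$ and multidegree $\nu$ has at most $|\nu|+2k$
letters. By (F), for large $n$ the complex $(B^k_\bullet)^G_\nu$ is the
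part of weight $k$ and multidegree $\nu$ in the symmetric algebra on the
nonempty necklaces other than $\overline t$. The differential $\delta$
preserves the number of factors. As $k\ge2$, the direct summand with one
factor is $\cN^k_\bullet(J)_\nu$.

Lemma~\ref{l:koszul} now gives exactness at the terms with $p>0$. It also
shows that the values of $\Phi(\delta g)$ have zero trace for all large
$n$, so $\Phi\delta=0$. If $\Phi(f)=0$, then $\Psi(\tr f)$ vanishes on
generators of $T_J$, so it is zero. Thus $\tr f$ is a boundary, and
projecting to the direct summand shows that $f$ is a boundary.

It remains to lift a given $\lambda\in\cT^k(J)_\nu$. For $N\ge2$, let
$X_N$ be the set of $f\in\cN^k_0(J)_\nu$ such that $\Phi(f)$ and $\lambda$
agree on all $k$-tuples of necklaces with lengths between $2$ and $N$. We
claim that $X_N$ is nonempty. Take $n$ large as above, and at least
$|\nu|+kN$. By Lemma~\ref{l:koszul} we have $\lambda_n=\Psi(F)$ for some
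$F\in(B^k_0)^G_\nu$. Write $F=\sum_{r\ge1}F_r$, where $F_r$ is a
combination of products of $r$ traces of nonempty necklaces, and let
$F_1=\tr f$.

Suppose that $a_1,\dots,a_k$ have lengths between $2$ and $N$. Bracketing
with a necklace of length at least two does not decrease length. By the
Leibniz rule, $\Psi(F_r)(\tr a_1,\dots,\tr a_k)$ is therefore a
combination of products of exactly $r$ traces of nonempty necklaces,
involving at most $|\nu|+kN$ letters. By (F) we may compare the terms with
at most one factor in the equation
\[
\tr\lambda(a_1,\dots,a_k)=\sum_r\Psi(F_r)(\tr a_1,\dots,\tr a_k),
\]
and this gives $\lambda(a_1,\dots,a_k)=\Phi(f)(a_1,\dots,a_k)$. Thus
$f\in X_N$.

The $X_N$ form a descending chain of nonempty affine subspaces of a finite
dimensional space, so they have a common element $f$. Lemma~\ref{l:det}
shows that $\lambda-\Phi(f)=0$.
\end{proof}

\section{Finiteness}
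Lemma~\ref{l:homog} expresses any element of $\cT^k(J)$ by an infinite
series of necklaces. We now give a condition under which the series can be
taken to be finite. Suppose that $R_J$ has a third generator $z$, distinct
from $x_1$ and $x_2$, and write $\nu_z$ for the corresponding component of
a multidegree.

\begin{lem}\label{l:test}
For each $M\ge1$ there is a finite set $F(M)$ of necklaces in $R_J$ with
the following property. If $D:R_J\to R$ is a derivation of multidegree
$\nu$ with $\nu_z<M$, and $\overline D$ vanishes on $F(M)$, then
$\overline D=0$.
\end{lem}

\begin{proof}
Every word occurring in any $D(x_j)$ has at most $M$ letters $z$. Only
finitely many such words have the form $z^a$ or $z^ax_iz^b$ with $i\in J$,
so there are only finitely many $\nu$ for which one of them has
multidegree $\nu+\epsilon_j$ with $j\in J$. For each of these $\nu$ the
derivations of multidegree $\nu$ form a finite dimensional space, so
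finitely many necklaces suffice to test whether $\overline D=0$. Let
$F(M)$ consist of all these necklaces, together with those of the words
\[
z^{2M+3}x_1
\qquad\text{and}\qquad
z^{M+1}x_jz^{2M+2}x_j\quad(j\in J,\ x_j\neq z).
\]

We need only consider the remaining $\nu$. For these, each word in each
$D(x_j)$ is uniquely of the form $z^avz^b$, where $v$ begins and ends with
letters other than $z$, and $v$ is not one of the $x_i$ with $i\in J$.
Inner derivations induce zero on necklaces, and
\[
[z^{a-1}vz^b,z]=z^{a-1}vz^{b+1}\pm z^avz^b .
\]
Thus, by subtracting an inner derivation of multidegree $\nu$, we may
assume that all words in $D(z)$ have $a=0$. We show that then $D=0$. Call
a maximal run of letters $z$ in a cyclic word \emph{long} if it has more
than $M$ letters. None of the words $v$ contains a long run.

The first test word gives
\[
\sum_{p+q=2M+2}\pm\,\overline{z^pD(z)z^qx_1}
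\;\pm\;\overline{z^{2M+3}D(x_1)}=0 .
\]
A word $vz^b$ in $D(z)$ contributes the necklace of
$z^{M+1}vz^{M+1+b}x_1$. This has exactly two long runs, separated by the
different words $v$ and $x_1$, so it has no rotational symmetry and is
nonzero. The necklaces coming from $D(x_1)$ have only one long run. If a
word $z^pv'z^{b'+q}x_1$ from the sum gives the same necklace up to sign,
then, since $v'\neq x_1$, we must have $v'=v$, $p=M+1$ and $b'=b$. So
there is no cancellation, and $D(z)=0$.

For $x_j\neq z$ the second test word now gives
\[
\overline{z^{M+1}D(x_j)z^{2M+2}x_j}\pm\overline{z^{M+1}x_jz^{2M+2}D(x_j)}=0 .
\]
A word $z^avz^b$ in $D(x_j)$ contributes the necklaces of
\[
z^{M+1+a}\,v\,z^{2M+2+b}\,x_j
\qquad\text{and}\qquad
z^{M+1+b}\,x_j\,z^{2M+2+a}\,v .
\]
Since $a,b\le M$, each has exactly two long runs, of which the first is
the shorter. So each is nonzero and determines $a$, $v$ and $b$. The word
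from the shorter run to the longer one is $x_j$ in the necklaces of the
second kind, and is never $x_j$ in those of the first kind. Again there is
no cancellation, and $D(x_j)=0$.
\end{proof}

\begin{lem}\label{l:finite}
Let $k\ge2$ and $\lambda\in\cT^k(J)$. If $\nu_z$ is bounded above on the
set of $\nu$ with $\lambda_\nu\neq0$, then this set is finite.
\end{lem}

\begin{proof}
Choose $M\ge1$ with $\nu_z<M$ on this set. Define finite sets
$F_1,\dots,F_k$ in turn by
\[
F_s=F(M+k+b_1+\dots+b_{s-1}),
\]
where $b_i$ is the largest number of letters $z$ in an element of $F_i$.
Only finitely many $\lambda_\nu$ take a nonzero value on the finite set
$F_1\times\dots\times F_k$. It therefore suffices to show that if
$\nu_z<M$ and $\lambda_\nu$ vanishes on this set, then $\lambda_\nu=0$.

Let $Z$ be the set of necklaces in $R_J$ with at most one letter $z$.
Suppose that $\lambda_\nu$ vanishes on
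$F_1\times\dots\times F_s\times Z^{k-s}$, where $s\ge1$. Fix arguments
$a_i\in F_i$ for $i<s$ and $a_i\in Z$ for $i>s$. By Lemma~\ref{l:homog},
$\lambda_\nu$ is in the image of $\Phi$. Hence, after moving the $s$th
argument to the end, we obtain a map induced by a derivation $R_J\to R$.
Its multidegree is the sum of $\nu$ and the multidegrees of the $a_i$, so
its $z$-component is less than $M+k+b_1+\dots+b_{s-1}$. By
Lemma~\ref{l:test} the map is zero. In particular $\lambda_\nu$ vanishes
on $F_1\times\dots\times F_{s-1}\times Z^{k-s+1}$. By descending induction
it vanishes on $Z^k$, and then it is zero by Lemma~\ref{l:det}.
\end{proof}

\section{The Comparison Theorem}
\begin{dfn}
We say that $R$ is \emph{admissible} if it has distinct generators
$x_1,x_2,z$, with $x_1$ and $x_2$ of even degree, such that either
\begin{itemize}
\item[(a)] all generators have non-negative degree, and $z$ has positive
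degree; or
\item[(b)] $u=\partial z$ is a generator, and neither $z$ nor $u$ occurs
in the differential of any generator other than $z$.
\end{itemize}
\end{dfn}

\begin{rem}
Any semi-free dg algebra becomes admissible, without change of homology,
on adjoining two pairs of generators of the form $z,\partial z$ in degrees
$1$ and $0$. Thus every dg algebra has an admissible resolution. If an
ordinary algebra is neither free nor generated by one element, then all of
its non-negatively graded semi-free resolutions satisfy~(a).
\end{rem}

\begin{thm}\label{t:main}
If $R$ is admissible and $k\ge2$, then the maps
\[
\cN^k\xrightarrow{\Phi}\cH^k\hookrightarrow\cT^k
\]
are quasi-isomorphisms. In case \textup{(a)} we have $\cH^k=\cT^k$, and
there is an exact sequence
\[
0\to\cN^k_k\xrightarrow{\delta}\dots\xrightarrow{\delta}\cN^k_0
\xrightarrow{\Phi}\cT^k\to0 .
\]
\end{thm}

\begin{proof}
Fix an integer $e$. In case (a) let $\Sigma$ be the set of multidegrees
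with $\sum_i\nu_i|x_i|=e$. In case (b) impose in addition the condition
$\nu_z+\nu_u=0$. A subscript $\Sigma$ will denote the subspace of elements
whose nonzero components all have multidegrees in $\Sigma$. Observe that
fixing $e$ amounts to fixing the degree in each of the spaces $\cN^k_p$
and $\cT^k$.

Let $J_0$ be the set of indices of $x_1,x_2,z$, and let $J$ be a finite
set containing $J_0$. If $\nu\in\Sigma$ and $\cT^k(J)_\nu\neq0$, then
\eqref{e:bound} holds by Lemma~\ref{l:homog}. Hence
\[
\nu_z|z|\le e+k\sum_{j\in J}|x_j|\quad\text{in case (a)},
\qquad
\nu_z=-\nu_u\le k\quad\text{in case (b)}.
\]
By Lemma~\ref{l:finite}, $\cT^k(J)_\Sigma$ is the direct sum of the
$\cT^k(J)_\nu$ with $\nu\in\Sigma$. Thus Lemma~\ref{l:homog} gives an
exact sequence
\begin{equation}\label{e:sigma}
0\to\cN^k_k(J)_\Sigma\to\dots\to\cN^k_0(J)_\Sigma\to\cT^k(J)_\Sigma\to0 .
\end{equation}

As $J$ varies, this is an exact sequence of inverse systems. For a fixed
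$p$, let $V_{J'}$ be the span of those necklaces in $(\cN^k_p)_\Sigma$ for
which $J'$ is the union of $J_0$ and the set of indices of their letters
$\theta_i$. Then
\[
\cN^k_p(J)_\Sigma=\prod_{J_0\subseteq J'\subseteq J}V_{J'},
\]
and the transition maps are the projections. A morphism from an inverse
system $X$ to this one is the same as an arbitrary family of linear maps
$X(J')\to V_{J'}$, so it is an injective object in the category of inverse
systems of vector spaces. Hence \eqref{e:sigma} splits as a sequence of
inverse systems, and by \eqref{e:lim} we obtain an exact sequence
\begin{equation}\label{e:limit}
0\to(\cN^k_k)_\Sigma\to\dots\to(\cN^k_0)_\Sigma\to\cT^k_\Sigma\to0 .
\end{equation}

In case (a), letting $e$ vary gives the stated exact sequence, and
$\cH^k=\cT^k$ because $\Phi$ takes values in $\cH^k$. The kernel of
$\Phi:\cN^k\to\cT^k$ is the total complex of a double complex with
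differentials $\delta$ and $\{Q,-\}$. It is exact for $\delta$, and $p$
takes only finitely many values, so it is acyclic.

In case (b), let $\varepsilon$ be the operator which multiplies the
component of multidegree $\nu$ by $\nu_z+\nu_u$. It commutes with the
differentials. Each of $\cN^k$, $\cH^k$ and $\cT^k$ is closed under
multiplying the components by arbitrary scalars depending on $\nu$, since
this is true for derivations of $R$ and for multiderivations of $\T(R,n)$.
So each is the direct sum of $\Ker\varepsilon$ and a subcomplex on which
$\varepsilon$ is invertible. Let $\eta$ be the derivation of $R$ which
sends $u$ to $z$ and kills the other generators. Then $[\partial,\eta]$
fixes $z$ and $u$ and kills the other generators, so bracketing with it is
the operator $\varepsilon$. Thus bracketing with $\eta$ is a null-homotopy
for $\varepsilon$ on all three complexes, and their second summands are
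acyclic. For the summands $\Ker\varepsilon$ we use \eqref{e:limit} and
argue as in case (a).
\end{proof}

\begin{thm}\label{t:mc}
If $R$ is admissible, then the Maurer-Cartan spaces of pre-Calabi-Yau
structures of dimension $2-m$, of noncommutative $P_\infty$-structures of
degree $m$, and of $P_\infty$-structures on traces of degree $m$ are
homotopy equivalent. In particular their gauge equivalence classes
correspond bijectively.

In case \textup{(a)}, every $P_\infty$-structure on traces is a
noncommutative $P_\infty$-structure, and is equal to $\Phi(P)$ for a
pre-Calabi-Yau structure $P$ which is unique up to gauge equivalence.
\end{thm}

\begin{proof}
Filter the three complete dg Lie algebras by weight minus one. By
Theorem~\ref{t:main}, the maps between them are quasi-isomorphisms on each
term of the filtration. By the Goldman-Millson theorem, in the form proved
in \cite{DR}, such maps induce homotopy equivalences of Maurer-Cartan
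spaces.

In case (a), $\Phi$ is onto with acyclic kernel in each weight. Let
$\lambda$ be a Maurer-Cartan element, and suppose that its components of
weight less than $k$ have lifts $P_2,\dots,P_{k-1}$ which satisfy the
Maurer-Cartan equation in those weights. Choose any lift $P_k$ of the next
component. The part of $dP+\frac12\{P,P\}$ of weight $k$ lies in
$\Ker\Phi$, and it is a cycle by the Bianchi identity. So it can be made
zero by adding an element of $\Ker\Phi$ to $P_k$. This constructs $P$.

If two such lifts agree in weights less than $k$, their difference in
weight $k$ is a cycle in $\Ker\Phi$, so is $d\xi$ with $\xi\in\Ker\Phi$.
The gauge transformation given by $\pm\xi$ makes them agree in weight $k$,
and changes neither the lower weights nor the image under $\Phi$. The
product of these transformations converges.
\end{proof}

\begin{rem}
In case (a), Crawley-Boevey's condition is thus necessary as well as
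sufficient for a bracket on $R_\natural$ to induce Poisson brackets on all
the $\T(R,n)$. Moreover, by \cite{Y}, any such bracket then determines
$m$-shifted Poisson structures on the derived moduli stacks of
representations, and not only on their affine quotients.
\end{rem}

\section{Free Algebras}
From now on $m=0$. In this section $A=K\langle x_1,\dots,x_r\rangle$ is an
ordinary free algebra with $r\ge2$, and we take $R=A$. This is not
admissible, but Lemma~\ref{l:homog} still applies.

Let $\widehat A_t$ be the algebra of noncommutative power series in
$x_1,\dots,x_r,t$. We call a continuous double Poisson bracket on
$\widehat A_t$ \emph{Hamiltonian} if $t$ is a moment map in the sense of
\cite{V}, that is,
\[
\ldb t,b\rdb=b\otimes1-1\otimes b\qquad(b\in\widehat A_t).
\]
Its \emph{reduction} sends $\overline a,\overline b\in A_\natural$ to the
series of necklaces obtained by multiplying together the two tensor
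factors of $\ldb a,b\rdb$ and setting $t=0$. Van den Bergh showed that
Hamiltonian reduction produces noncommutative Poisson structures. The
following is a converse.

\begin{thm}\label{t:free}
Let $\lambda$ be a Lie bracket on $A/[A,A]$.

\textup{(i)} The bracket $\lambda$ induces Poisson brackets on all the
$\T(A,n)$ if and only if it is the reduction of a Hamiltonian double
Poisson bracket on $\widehat A_t$. In particular this holds for every
noncommutative Poisson structure on $A$. The double Poisson bracket is
unique up to a continuous automorphism which fixes $t$ and is the identity
modulo $t$.

\textup{(ii)} Suppose that these conditions hold. Suppose also that
$\lambda$ raises length by a bounded amount, or that $r\ge3$ and $\lambda$
raises the degree in one of the variables by a bounded amount. Then
$\lambda$ is a noncommutative Poisson structure, and it is induced by a
double bracket $f$ on $A$ itself, with $\{f,f\}=0$ modulo the gauge
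element $E$.
\end{thm}

\begin{proof}
(i) Take $J=I$, and let $\widehat\cN^k$ and $\widehat\cT^k$ be the
products over all $\nu$ of the spaces $\cN^k_\nu$ and $\cT^k_\nu$. By
\eqref{e:bound} the brackets extend to these products. By
Lemma~\ref{l:homog}, the map $\Phi:\widehat\cN^k\to\widehat\cT^k$ is onto
with acyclic kernel for $k\ge2$. If $\lambda$ induces Poisson brackets, it
is a Maurer-Cartan element of $\prod_{k\ge2}\widehat\cT^k$. The proof of
Theorem~\ref{t:mc} lifts it to a Maurer-Cartan element $P$ of
$\prod_{k\ge2}\widehat\cN^k$, unique up to gauge equivalence. Conversely,
if $\lambda=\Phi(P)$, then each $\lambda_\nu$ is in $\cT^2$. The sum of
the corresponding biderivations of $\T(A,n)$ is finite on each pair of
traces, and hence on each pair of elements, so $\lambda\in\cT^2$.

It remains to interpret $P$. The $\theta_i$ have degree $-1$ and the other
letters have degree zero, so $P$ is a series of necklaces having two
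letters $\theta_i$ and any number of letters $x_i$ and $t$. Let $\gamma$
be a new letter dual to $t$. By \cite[\S4]{V}, applied to homogeneous
components, the continuous double brackets on $\widehat A_t$ correspond to
the series $\Pi$ of necklaces which are quadratic in the $\theta_i$ and
$\gamma$, and the double Poisson brackets to those with $\{\Pi,\Pi\}=0$.

The moment map condition prescribes the terms involving $\gamma$. It says
that $\Pi=S+P$, where $P$ does not involve $\gamma$ and
$S=\pm\overline{E\gamma}\pm\overline{t\gamma^2}$ is the linear Hamiltonian
double Poisson bracket with $\ldb x_i,x_j\rdb=0$. On a necklace without
$\gamma$, the operator $\{S,-\}$ is the sum of $\pm\delta$ and the inner
derivation $\pm[\gamma,-]$, and the latter gives zero. We may take the
sign of $\delta$ to be positive, by replacing $t$ with $-t$ in the
definition of $\cN^k$ if necessary. Then $\{\Pi,\Pi\}=0$ becomes
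$\delta P+\frac12\{P,P\}=0$, and the reduction of $\Pi$ is $\Phi(P)$.

The Lie algebra of the gauge group consists of the series of necklaces
with one letter $\theta_i$ and at least one letter $t$. These are the
continuous derivations of $\widehat A_t$ which kill $t$ and vanish modulo
$t$. Their exponentials are the automorphisms in the statement, and the
action of these on $S+P$ is the gauge action on $P$.

(ii) Only finitely many $\lambda_\nu$ are nonzero, by \eqref{e:bound} in
the first case and by Lemma~\ref{l:finite} in the second. So
$\lambda=\Phi(f)\in\cH^2$ for some $f\in\cN^2_0$. Since
$\Phi(\{f,f\})=[\lambda,\lambda]=0$, Lemma~\ref{l:homog} gives
$\{f,f\}\in\delta\cN^3_1$.
\end{proof}

\begin{exa}
A modified double Poisson bracket \cite{A} on $A$ is determined by its
values on the generators through the Leibniz rules, so it raises length by
a bounded amount. Although it need not be skew symmetric, it therefore
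induces the same Poisson brackets on the moduli spaces as some gauged
double Poisson bracket in the sense of \cite{AKKN,FV}.
\end{exa}

\begin{rem}
Boundedness is clearly necessary for $\lambda$ to come from a double
bracket on $A$. We do not know whether it holds for every noncommutative
Poisson structure on $A$.
\end{rem}

\section{Calabi-Yau Algebras and Groups}
Let $A$ be an ordinary algebra, with a semi-free resolution $R$ satisfying
(a). By a \emph{derived Poisson structure} on $A$ we mean a gauge
equivalence class of noncommutative $P_\infty$-structures of degree zero
on $R$. It induces a bracket on $H_0(R_\natural)=A/[A,A]$, which is zero
if the class is trivial. Consider the Hochschild cohomology groups
\[
H^j_k(A)=H^j(A^{\otimes k},A^{(k)}).
\]
By \eqref{e:hoch}, the homology of $\cN^k$ in degree $-j$, before the
degrees are raised, is $H^j_k(A)^{C_k}$.

\begin{lem}\label{l:obstr}
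If $H^2_k(A)=0$ for all $k\ge3$, then the derived Poisson structures on
$A$ embed in $H^2_2(A)^{C_2}$. If also $H^3_k(A)=0$ for all $k\ge3$, the
embedding is a bijection.
\end{lem}

\begin{proof}
By Theorem~\ref{t:mc} we may work with pre-Calabi-Yau structures $P$, and
we send $P$ to the class of the cycle $P_2$. If two structures have the
same class, a gauge transformation makes them agree in weight two. Now
argue weight by weight as in the proof of Theorem~\ref{t:mc}. The
obstruction to making two structures agree in weight $k$ lies in
$H^2_k(A)$, and the obstruction to constructing $P_k$ lies in $H^3_k(A)$.
\end{proof}

\begin{thm}\label{t:cy}
Suppose that $A$ has a finite resolution by finitely generated projective
bimodules, that $\Ext^j_{A^e}(A,A^e)=0$ for $j\neq s$, and that the
bimodule $\omega=\Ext^s_{A^e}(A,A^e)$ is invertible.

\textup{(i)} If $s\ge3$, every derived Poisson structure on $A$ is
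trivial.

\textup{(ii)} If $s=2$, $\omega\cong A$, and $A$ has centre $K$, then the
derived Poisson structures on $A$ are in bijection with a one-dimensional
vector space.
\end{thm}

\begin{proof}
For a right module $M$ we have
$\RHom_{A^e}(A,M\otimes A)\cong M\otimes_A\omega[-s]$. Applying this to
$k-1$ of the factors of $A^{\otimes k}$ in turn gives
\[
H^j_k(A)\cong H^{j-s(k-1)}\bigl(A,\omega^{\otimes_A(k-1)}\bigr),
\]
which vanishes for $j<s(k-1)$. With Lemma~\ref{l:obstr} this proves (i).
In (ii) it shows that the derived Poisson structures correspond to the
$C_2$-invariants in $H^2_2(A)\cong K$. The isomorphism $\omega\cong A$
lifts to a $2$-Calabi-Yau structure \cite[\S5]{TV}, and by
\cite[\S3.3]{Y} this gives a pre-Calabi-Yau structure whose component of
weight two is nondegenerate. So the invariants are nonzero.
\end{proof}

\begin{exa}
Part (ii) applies to the preprojective algebra of a connected quiver which
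is neither Dynkin nor extended Dynkin \cite{CBEG}, and to the group
algebra of a closed orientable surface of genus at least two.

Part (i) applies to the coordinate ring of a smooth irreducible affine
variety of dimension at least three. A nonzero Poisson bracket on it is a
noncommutative Poisson structure, but it does not lift to any
non-negatively graded semi-free resolution, even up to homotopy. Thus the
use of a resolution in Theorem~\ref{t:mc} is essential.
\end{exa}

For the last result we use a theorem of Bowditch \cite{Bo}: if $\Gamma$ is
a finitely presented group and $H^2(\Gamma,\Q\Gamma)$ has a
one-dimensional invariant subspace, then $\Gamma$ is virtually a surface
group, meaning that some subgroup of finite index is the fundamental group
of a closed aspherical surface.

\begin{thm}
Let $\Gamma$ be a finitely presented group with one end. If $K\Gamma$ has
a nontrivial derived Poisson structure, then $\Gamma$ is virtually a
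surface group.
\end{thm}

\begin{proof}
We have $H^j_k(K\Gamma)=H^j(\Gamma^k,K[\Gamma^k])$, where $(g_i)$ sends
$(y_i)$ to $(g_iy_ig_{i+1}^{-1})$. The product of any $k-1$ of the factors
acts freely. Since $\Gamma$ is finitely presented, $H^j(\Gamma,-)$
commutes with direct sums for $j\le2$. Since it has one end,
$H^j(\Gamma,K\Gamma)=0$ for $j\le1$. The Hochschild-Serre spectral
sequence now shows that $\Gamma\times\Gamma$ has no cohomology in degrees
at most two with coefficients in a free module, and hence that
$H^2_k(K\Gamma)=0$ for $k\ge3$. For $k=2$, using $y_1$ and $y_1y_2$ as
coordinates, it gives
\[
H^2_2(K\Gamma)\cong\bigl(H^2(\Gamma,K\Gamma)\otimes K\Gamma\bigr)^\Gamma,
\]
where $\Gamma$ acts on the second factor by conjugation.

By Lemma~\ref{l:obstr} there is a nonzero invariant $\sum_gv_g\otimes g$.
Choose $g$ with $v_g\neq0$. The sum is finite, so $g$ has finitely many
conjugates. Its centralizer $\Gamma'$ thus has finite index, and it fixes
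$v_g$. By Shapiro's lemma
\[
H^2(\Gamma,K\Gamma)\cong H^2(\Gamma',K\Gamma')
\cong H^2(\Gamma',\Q\Gamma')\otimes_\Q K
\]
as $\Gamma'$-modules. Hence $H^2(\Gamma',\Q\Gamma')$ has a nonzero fixed
vector, and Bowditch's theorem applies to $\Gamma'$.
\end{proof}

\end{document}
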